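\documentclass[12pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{theorem*}{Theorem}

\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cA}{\mathcal A}
\newcommand{\OO}{\mathcal O}

\title{A polynomial approximate kernel for packing planar minors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Lokshtanov, Panolan, Ramanujan and Saurabh showed that the problem of packing
$k$ vertex-disjoint cycles can be reduced to an instance of size polynomial in
$k$ if one may lose an $\eps$-fraction of the cycles. We prove that the same is
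true for packing $H$-minors, for every connected planar graph $H$: the problem
has a $(1+\eps)$-approximate kernel with $(k/\eps)^{\OO(1/\eps)}$ vertices. The
proof also applies to cycles whose length is divisible by a fixed integer. This
gives a packing counterpart to the kernel of Fomin, Lokshtanov, Misra and
Saurabh for hitting planar minors. For $2$-connected $H$ some loss is
unavoidable, unless $\mathrm{NP}\subseteq\mathrm{coNP}/\mathrm{poly}$.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $H$ be a fixed graph. An \emph{$H$-model} in a graph $G$ is a subgraph of
$G$ that has $H$ as a minor. An instance of \emph{$H$-minor packing} consists of
a graph $G$ and an integer $k\geq1$. A solution is a family $\mathcal P$ of
vertex-disjoint $H$-models, and its value, to be maximized, is
$\min\{|\mathcal P|,k+1\}$. An \emph{$\alpha$-approximate kernel} is a pair of
polynomial-time algorithms. The first replaces $(G,k)$ by an instance whose size
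is bounded in terms of $k$. The second turns every $b$-approximate solution of
the new instance, for any $b\geq1$, into an $\alpha b$-approximate solution of
$(G,k)$.

This notion was introduced in 2017 by Lokshtanov, Panolan, Ramanujan and
Saurabh~\cite{lprs}. One of their main results concerns cycles, that is, the
case $H=K_3$.

\begin{theorem*}
For every $\eps>0$, cycle packing has a $(1+\eps)$-approximate kernel of size
polynomial in $k$.
\end{theorem*}

Neither preprocessing nor approximation alone achieves this. Bodlaender,
Thomass\'e and Yeo~\cite{bty} proved that cycle packing has no polynomial kernel
unless $\mathrm{NP}\subseteq\mathrm{coNP}/\mathrm{poly}$, and Friggstad and
Salavatipour~\cite{fs} proved that it is quasi-NP-hard to approximate within any
constant factor.

We ask whether the theorem extends from cycles to all connected planar graphs
$H$. By a theorem of Robertson and Seymour~\cite{rs}, planarity is exactly what
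makes the packing number of $H$-models bound their covering number. The
covering side is well understood. Fomin, Lokshtanov, Misra and
Saurabh~\cite{flms} gave a polynomial kernel for every planar $H$ in 2012, and
Sharma and W{\l}odarczyk~\cite{sw} recently obtained approximate kernels of
uniformly polynomial size for deletion to bounded tree-width. For packing, there
are linear kernels when $G$ has bounded genus~\cite{meta}, and Cames van
Batenburg, Huynh, Joret and Raymond~\cite{chjr} gave an approximation algorithm
with logarithmic ratio. To our knowledge, no approximate kernel of polynomial
size and constant ratio was known for general $G$, even when $H$ is $K_4$ or a
long cycle. We answer the question with ratio arbitrarily close to one.

\begin{theorem}\label{thm:main}
For every connected planar graph $H$ there is a constant $c$ such that, for
every $0<\eps\leq1/2$, the problem of $H$-minor packing has a
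$(1+\eps)$-approximate kernel with at most $(k/\eps)^{c/\eps}$ vertices.
\end{theorem}

If $H$ is $2$-connected, then the loss cannot be avoided. Fix an edge $e$ of
$H$. Given $G$, replace every edge $uv$ by a \emph{gadget}, namely a copy of
$H-e$ in which the ends of $e$ are identified with $u$ and $v$. The gadgets
along a cycle of $G$ contain an $H$-model. Conversely, a minimal $H$-model in
the new graph is $2$-connected and has more edges than a gadget. So if it uses
an edge of some gadget, then each end of this gadget belongs to the model and to
a second gadget used by the model. Hence the vertices of $G$ in the model
contain a cycle of $G$. The two packing numbers are therefore equal, and the
lower bound of~\cite{bty} carries over to $H$.

The proof of Theorem~\ref{thm:main} has a loose parallel in the work of Mousset, Noever,
\v{S}kori\'c and Weissenberger~\cite{mnsw}, who showed that
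$\OO(kl+k\log k)$ vertices meet all cycles of length at least $l$ in a graph
without $k$ disjoint such cycles. They first pay for the cycles that are cheap
to delete, at a cost linear in $k$. The remaining graph is rigid enough to be
projected onto a frame, and only the frame costs a logarithmic factor. We need
a similar separation. If the packing number is $\nu$, then a set $X$ meeting all
models may need $\Omega(\nu\log\nu)$ vertices, so we cannot afford to charge our
losses to $X$. However, the cheap models occupy only $\OO(\nu)$ vertices of $X$.
Away from these vertices a packing has projections of bounded size, and these
can be preserved exactly. Every loss is then charged to the linear part.

We combine this with a recursion of bounded depth in which one level is given
up. Such a recursion is used in~\cite{lprs} for intervals on a path, and is in
the spirit of Baker's shifting technique~\cite{baker}. The last step of the
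proof is protrusion replacement~\cite{meta}.

\paragraph{Notation}
Graphs are finite and simple, and \emph{disjoint} means vertex-disjoint. A graph
\emph{contains} another if it has it as a subgraph. A set of vertices is
\emph{connected} if it is non-empty and induces a connected graph. We write
$N(U)$ for the set of vertices outside $U$ with a neighbour in $U$. Implicit
constants may depend on the class of graphs being packed, but not on $G$, $k$ or
$\eps$.

\paragraph{Length constraints}
Our proof works for a wider range of packing problems. Fix an integer $m\geq1$.
A \emph{stretching} of a graph $F$ is obtained by replacing each edge by a path
whose length is congruent to $1$ modulo $m$. A stretching of a stretching of $F$
is again a stretching of $F$. For a finite set $\cF$ of connected graphs, let
$\cC(\cF,m)$ be the class of all stretchings of members of $\cF$. We say that
this class \emph{bounds tree-width} if every graph of sufficiently large
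tree-width contains one of its members. When the class is fixed, $\nu(G)$
denotes the maximum number of disjoint members in $G$.

\begin{theorem}\label{thm:general}
Suppose that $\cC=\cC(\cF,m)$ bounds tree-width. For every $0<\eps\leq1/2$ there
is a polynomial-time algorithm which, given $G$ and $k\geq1$, finds either $k+1$
disjoint members of $\cC$ in $G$, or a graph $G'$ with
$(k/\eps)^{\OO(1/\eps)}$ vertices such that
\begin{enumerate}[(i)]
\item $\nu(G')\geq(1-\eps)\nu(G)$, and
\item any family of disjoint members of $\cC$ in $G'$ can be turned in
polynomial time into an equally large such family in $G$.
\end{enumerate}
\end{theorem}

This gives a $(1+2\eps)$-approximate kernel. In the first case we already have
an optimal solution and may output a trivial instance. In the second case we
output $(G',k)$ and lose a factor of at most $1/(1-\eps)\leq1+2\eps$.

To deduce Theorem~\ref{thm:main}, let $h=|V(H)|$ and $m=1$, and let $\cF$ consist
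of the connected graphs on at most $2h^2$ vertices that have an $H$-minor. In a
minimal $H$-model every branch set is a tree, and at most $2h$ of its vertices
have a neighbour in another branch set or have degree other than two. So every
$H$-model contains a member of $\cC(\cF,1)$, and every member is an $H$-model.
The class bounds tree-width by the grid theorem~\cite{rs}. The same argument
applies to any finite set of connected graphs of which at least one is planar.

For a second application we use the following result.

\begin{theorem}[Thomassen~\cite{thomassen}]\label{thm:thomassen}
For every $m$, every graph of sufficiently large tree-width contains a cycle
whose length is divisible by $m$.
\end{theorem}

\begin{corollary}
For all $m\geq2$ and $0<\eps\leq1/2$, the problem of packing disjoint cycles of
length divisible by $m$ has a $(1+\eps)$-approximate kernel with
$(k/\eps)^{\OO(1/\eps)}$ vertices.
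\end{corollary}

\begin{proof}
These cycles are the stretchings of $C_m$ if $m\geq3$, and of $C_4$ if $m=2$.
Apply Theorems~\ref{thm:thomassen} and~\ref{thm:general}.
\end{proof}

\section{Proof of the main result}\label{sec:proof}

We prove Theorem~\ref{thm:general}, starting from the algorithmic
Erd\H{o}s-P\'osa theorem for planar minors.

\begin{theorem}[Cames van Batenburg, Huynh, Joret and
Raymond~\cite{chjr}]\label{thm:ep}
For every planar graph $H$ there are a constant $c_H$ and a polynomial-time
algorithm which, given $G$, finds for some $q\geq0$ both $q$ disjoint $H$-models
and a set of at most $c_Hq\log(q+1)$ vertices meeting all $H$-models in $G$.
\end{theorem}

In graphs of bounded tree-width, we can find an optimal tree-decomposition in
polynomial time~\cite{bodlaender}, and we can decide any fixed property
expressible in counting monadic second-order logic~\cite{courcelle}. Containing
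a stretching of a fixed graph, with the images of some vertices prescribed, is
such a property. By deleting edges one at a time we can also find the
stretching. All searches for stretchings below are done in this way.

The next lemma collects three standard facts about tree-decompositions. The
first goes back to~\cite{rs}, and the third is used for example in~\cite{flms}.

\begin{lemma}\label{lem:tree}
Let $J$ be a graph of tree-width at most $w$, and let $r=2(w+1)$.
\begin{enumerate}[(i)]
\item For every family $\cA$ of connected sets in $J$ and every $M\geq1$, there
are either $M$ disjoint members of $\cA$, or at most $(w+1)M$ vertices meeting
all members.
\item If each of $\cA_1,\dots,\cA_n$ consists of at least $(w+1)n$ disjoint
connected sets, then there are disjoint sets $A_1\in\cA_1,\dots,A_n\in\cA_n$.
\item Every $T\subseteq V(J)$ is contained in a set $T'$ of size at most $r|T|$
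such that each component of $J-T'$ has at most $r$ neighbours in $T'$.
\end{enumerate}
For fixed $w$, the set in (iii) can be found in polynomial time. So can one of
the outcomes in (i), provided that we can search any given vertex set for a
member of $\cA$ in polynomial time.
\end{lemma}

\begin{proof}
Fix a rooted tree-decomposition of width at most $w$. For a node $t$, let $V_t$
be the union of the bags at and below $t$. Given a non-empty family of connected
sets, choose a deepest node $t$ such that $V_t$ contains a member $A$. Then every
member that meets $A$ also meets the bag of $t$, since otherwise it would be
contained in $V_{t'}$ for a child $t'$ of $t$.

For (i), select $A$, delete the bag of $t$, and repeat with the members that
avoid all deleted bags. The selected members are disjoint. If we run out of
members in fewer than $M$ rounds, then the deleted bags meet all members.

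For (ii), apply the observation to $\cA_1\cup\dots\cup\cA_n$, and suppose that
$A\in\cA_n$. Each other family has at most $w+1$ members meeting $A$. Discard
these, set $A_n=A$, and use induction.

For (iii), choose for each vertex of $T$ a node whose bag contains it, and close
this set of nodes under lowest common ancestors. This gives at most $2|T|$
nodes, and every component of the rest of the tree is adjacent to at most two of
them. Let $T'$ be the union of their bags.
\end{proof}

Fix $\cC$, $\eps$, $G$ and $k$. Choose $\beta\geq3$ such that the graphs in $\cF$
have at most $\beta$ vertices, and $a\geq2$ such that every graph of tree-width
at least $a$ contains a member of $\cC$. By the grid theorem there is a constant
$w$ such that graphs without an $a\times a$ grid minor have tree-width at most
$w$. Put $r=2(w+1)$.

Apply Theorem~\ref{thm:ep} to the $a\times a$ grid. We may assume that each of
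the $q$ models consists of a tree in every branch set and one edge for every
edge of the grid. Its tree-width is then bounded and at least $a$, so we can
find a member of $\cC$ in it. If $q>k$, then we are done. Otherwise we have a set
$X_1$ of size $\OO(k\log(k+1))$ such that $G-X_1$ has tree-width at most $w$.
Now apply Lemma~\ref{lem:tree}(i), with $M=k+1$, to the vertex sets of the
members of $\cC$ in $G-X_1$. Either we are done, or we obtain a set
$X\supseteq X_1$ such that
\begin{enumerate}
\item $|X|=\OO(k\log(k+1))$;
\item $G-X$ has tree-width at most $w$ and contains no member of $\cC$.
\end{enumerate}
We may assume that $X\neq\emptyset$, as otherwise the empty graph can serve as
$G'$.

A \emph{packing} is a graph $S$ whose components belong to $\cC$, and its
\emph{size} is the number of components. For each component we fix a
representation as a stretching of some $F\in\cF$, and we call the vertices of
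$F$ \emph{branch vertices}. All degrees in $S$ are less than $\beta$, all other
vertices have degree two, and every cycle of $S$ has at least three branch
vertices. If $S\subseteq G$, then every component of $S$ meets $X$.

\begin{definition}
A \emph{pattern} is a graph $\Pi$ of maximum degree less than $\beta$, together
with an independent set of \emph{roots}. We identify two patterns if there is an
isomorphism between them that fixes every root. The pattern is \emph{connected}
if its non-root vertices form a connected set.

Let $U$ be a set of vertices of a graph, and suppose that the roots of $\Pi$ are
vertices of this graph outside $U$. A \emph{realization} of $\Pi$ in $U$ is a
subgraph that is a stretching of $\Pi$, in which each root represents itself and
all other vertices lie in $U$. These other vertices form the \emph{interior} of
the realization.
\end{definition}

The interior of a realization of a connected pattern is connected. Note also
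that there are $(s+|Y|+1)^{\OO(s)}$ patterns with at most $s$ vertices and with
roots in a given set $Y$.

\begin{definition}[Projection]
Let $S$ be a packing, and let $U$ be a set of vertices that contains no
component of $S$. A vertex of $S$ in $U$ is \emph{special} if it is a branch
vertex or has a neighbour in $S-U$. A \emph{thread} is a path in $S$ with all
vertices in $U$ whose ends are distinct and are its only special vertices.

Take the subgraph formed by the edges of $S$ with at least one end in $U$, and
declare its vertices outside $U$ to be roots. Shorten every thread by a multiple
of $m$ so that its length lies between $1$ and $m$. The result is the
\emph{projection} $\pi(S,U)$.
\end{definition}

Since every cycle of $S$ has three branch vertices, the threads partition the
edges of $S$ inside $U$, and no two threads have the same ends. So $\pi(S,U)$ is
a simple graph. It is a pattern, and the subgraph from which it was obtained is
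a realization of it in $U$. The projection is small when few edges leave $U$,
and it is all that we need to remember about this part of $S$. Put
$\gamma=m(\beta+1)^2$.

\begin{lemma}\label{lem:projection}
Let $S$ be a packing, and let $U_1,\dots,U_n$ be disjoint sets such that none
contains a component of $S$ and no edge of $S$ joins two of them.
\begin{enumerate}[(i)]
\item If $e$ edges of $S$ leave $U_i$, then $\pi(S,U_i)$ has at most $\gamma e$
vertices.
\item Delete $U_1,\dots,U_n$ from $S$, and for each $i$ attach a stretching of
$\pi(S,U_i)$ at its roots. If the interiors of these stretchings are disjoint
from each other and from $S-(U_1\cup\dots\cup U_n)$, then the result is a
packing of the same size as $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
Every component of $S$ that meets $U_i$ has an edge leaving $U_i$. So there are
at most $(\beta+1)e$ special vertices, at most $\beta(\beta+1)e/2$ threads, and
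at most $e$ roots. A shortened thread has at most $m-1$ inner vertices. Adding
up gives (i).

For (ii), let $S_0$ be obtained from $S$ by shortening the threads in all the
sets $U_i$. Each thread is part of a path that represents an edge of a graph in
$\cF$. The length of such a path remains positive and does not change modulo
$m$. Hence $S_0$ is a packing of the same size as $S$. The graph described in
(ii) is a stretching of $S_0$.
\end{proof}

Call a pattern \emph{small} if it is connected and has at most $\gamma\beta^2$
vertices. Suppose that $S\subseteq G$ is a packing, that $Y\supseteq X$, and that
$P$ is the vertex set of a component of $S-Y$. At least $|P|-1$ edges of $S$ lie
inside $P$, and $P$ has at most $\beta$ branch vertices. So the number of edges
of $S$ leaving $P$ is at most $2+\sum_{v\in P}(\deg_S(v)-2)\leq\beta^2$. By
Lemma~\ref{lem:projection}(i),
\begin{equation}\label{eq:small}
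\pi(S,P)\text{ is a small pattern with roots in }Y.
\end{equation}

The main difficulty is that the vertices of $X$ can have arbitrarily many
neighbours. The following lemma removes it, and is the only step in which
anything is lost. We prove it in Section~\ref{sec:thin}.

\begin{lemma}\label{lem:thin}
In polynomial time we can delete all but $(k/\eps)^{\OO(1/\eps)}$ of the edges
between $X$ and $V(G)\setminus X$, in such a way that the resulting graph $G^*$
satisfies $\nu(G^*)\geq(1-\eps)\nu(G)$.
\end{lemma}

Assuming the lemma, we complete the proof of Theorem~\ref{thm:general}. Let $T$
be the set of neighbours of $X$ in $G^*$, and extend it to a set $T'$ by
applying Lemma~\ref{lem:tree}(iii) to $G-X$. Every component of
$G^*-(X\cup T')$ has at most $r$ neighbours in $G^*$, all of which lie in $T'$.
Group these components by their neighbourhoods. This partitions the vertices
outside $X\cup T'$ into at most $(|T'|+1)^r$ sets, with no edges between
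different sets.

Let $U$ be one of these sets. Its \emph{profile} is the set of all patterns with
at most $\gamma\beta r$ vertices and roots in $N(U)$ that have a realization in
$U$. We can compute the profile in polynomial time. Replace $U$, together with
its incident edges, by a smallest possible new set $U'$, with edges inside $U'$
and from $U'$ to $N(U)$, such that $U'$ has the same profile and induces a graph
containing no member of $\cC$. Such a set exists, because $U$ itself qualifies.
Up to renaming the roots, the number of profiles is bounded by a constant. Hence
$|U'|$ is bounded by a constant, and we can find $U'$ by trying all candidates
in order of size. Let $G'$ be the graph obtained by making all these
replacements. Then
\[
|V(G')|\leq|X|+|T'|+\OO\bigl((|T'|+1)^r\bigr)=(k/\eps)^{\OO(1/\eps)}.
\]

Let $S$ be a packing in $G'$. No set $U'$ contains a component of $S$, and at
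most $\beta r$ edges of $S$ leave each of them. By
Lemma~\ref{lem:projection}(i), the pattern $\pi(S,U')$ belongs to the common
profile of $U'$ and $U$, so we can find a realization of it in $U$. By
Lemma~\ref{lem:projection}(ii), these realizations turn $S$ into a packing of
the same size in $G^*\subseteq G$. This is statement (ii) of the theorem. The
same argument with $G'$ and $G^*$ exchanged gives
$\nu(G')\geq\nu(G^*)\geq(1-\eps)\nu(G)$, which is statement (i). It remains to
prove Lemma~\ref{lem:thin}.

\subsection{Proof of Lemma~\ref{lem:thin}}\label{sec:thin}

Write $\nu=\nu(G)$, and set
\[
\lambda=2a\beta,\qquad d=\lceil2\lambda/\eps\rceil,\qquad
p=\lceil2\lambda r/\eps\rceil,\qquad M=(w+1)\beta|X|.
\]
We construct a rooted tree of subsets of $V(G)\setminus X$, called
\emph{zones}, on levels $0,\dots,d$. The only zone on level $0$ is
$K_0=V(G)\setminus X$. For a zone $K$ we write $\partial K=N(K)\setminus X$.
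Every zone will satisfy $|\partial K|\leq r$, and every zone other than $K_0$
will be connected. Each zone $K$ is processed as follows.

\begin{enumerate}
\item We construct a set $T_K\subseteq K$, which is initially empty.

If $K=K_0$, then we consider every set $A\subseteq X$ of size $a$. We apply
Lemma~\ref{lem:tree}(i) to the family of connected subsets of $K_0$ that contain
a neighbour of each vertex of $A$. If we find $M$ disjoint members, then we call
$A$ \emph{rich}. Otherwise we add to $T_K$ the set that meets all members.

If $K\neq K_0$, then we consider every small pattern $\Pi$ with roots in $X$. We
apply Lemma~\ref{lem:tree}(i) to the interiors of the realizations of $\Pi$ in
$K$. If we find $M$ realizations with disjoint interiors, then we \emph{store}
them and call $\Pi$ \emph{rich in $K$}. Otherwise we add to $T_K$ the set that
meets all interiors.

\item We apply Lemma~\ref{lem:tree}(iii) to the graph $G[K\cup\partial K]$ and
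the set $T_K\cup\partial K$. This gives a set $Q_K$ with
$T_K\subseteq Q_K\subseteq K$ and $|Q_K|\leq r(|T_K|+r)$, such that every
component of $G[K]-Q_K$ has at most $r$ neighbours outside $X$. We put
$Y_K=X\cup\partial K\cup Q_K$.

\item If the level of $K$ is less than $d$, then we consider every small pattern
$\Pi$ with roots in $Y_K$. Among the components of $G[K]-Q_K$ in which $\Pi$ has
a realization, we select $\beta|Y_K|$, or all of them if there are fewer. The
vertex sets of the components selected for at least one pattern are the
\emph{children} of $K$.

\item If $K\neq K_0$, then we consider every pattern with at most
$\gamma(p+\beta r)$ vertices and roots in $X\cup\partial K$. If it has a
realization in $K$, then we \emph{store} one.
\end{enumerate}

By induction on the level, distinct zones on the same level are disjoint and
have no edges between them. We \emph{keep} an edge between $X$ and
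$V(G)\setminus X$ if it has an end in one of the sets $Q_K$ or belongs to a
stored realization. Let $G^*$ be obtained from $G$ by deleting all other edges
between $X$ and $V(G)\setminus X$.

\begin{claim}\label{claim:size}
We keep $(k/\eps)^{\OO(1/\eps)}$ edges, and for fixed $\eps$ the construction
takes polynomial time.
\end{claim}

\begin{proof}
Put $x=|X|+1$. In Step~1 we consider $x^{\OO(1)}$ families, so $T_K$, $Q_K$ and
$Y_K$ have size $x^{\OO(1)}$. Consequently $K$ has $x^{\OO(1)}$ children. These
bounds do not depend on the level of $K$, so there are $x^{\OO(d)}$ zones. For
each zone we store $x^{\OO(1)}$ realizations in Step~1 and $(x+p)^{\OO(p)}$ in
Step~4. Each of them has $\OO(p)$ edges incident with $X$. As
$d,p=\OO(1/\eps)$, the bound on the number of kept edges follows. Every search
for a realization takes place in a graph induced by a subset of
$V(G)\setminus X$ and $\OO(p)$ roots, and this graph has tree-width $\OO(p)$.
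\end{proof}

We now show that $\nu(G^*)\geq(1-\eps)\nu$. The rest of the argument is not part
of the algorithm. First, the components that are not selected in Step~3 are not
needed.

\begin{claim}\label{claim:tidy}
There is a packing $S\subseteq G$ of size $\nu$ such that, for every zone $K$ on
a level less than $d$, each vertex of $S$ in $K$ lies in $Q_K$ or in a child of
$K$.
\end{claim}

\begin{proof}
Start with any packing $S$ of size $\nu$, and treat the zones in order of
increasing level. When we treat $K$, we only exchange vertices of $K$ for other
vertices of $K$. This preserves the condition for the zones treated earlier,
since each of them is disjoint from $K$ or has a child that contains $K$.

Suppose that $S$ meets a component $D$ of $G[K]-Q_K$ that was not selected. All
neighbours of $D$ lie in $Y_K$, so $D$ contains the vertex set $P$ of a
component of $S-Y_K$. By~\eqref{eq:small}, the pattern $\Pi=\pi(S,P)$ was
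considered in Step~3. It has a realization in $D$, and $D$ was not selected.
Hence $\beta|Y_K|$ components were selected for $\Pi$.

Every component of $S$ meets $X$. So each component of $G[K]-Q_K$ that meets $S$
is joined to $Y_K$ by an edge of $S$, and there are fewer than $\beta|Y_K|$ such
edges. Therefore some component selected for $\Pi$ is disjoint from $S$. By
Lemma~\ref{lem:projection}(ii), we may replace $P$ by a realization of $\Pi$ in
this component. This decreases the number of vertices of $S$ in the components
that were not selected, and we repeat until none remain.
\end{proof}

Fix such a packing $S$. The next claim separates the linear part of $X$ from the
rest. Its proof is given at the end of the section.

\begin{claim}\label{claim:linear}
There is a set $Z\subseteq X$ with $|Z|\leq a\nu$ such that every zone other
than $K_0$ has fewer than $a$ neighbours in $X\setminus Z$.
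\end{claim}

Call a zone $K\neq K_0$ \emph{heavy} if more than $p$ edges of $S$ join it to
$X$, and \emph{light} otherwise. By Claim~\ref{claim:linear}, fewer than
$a\beta\leq p/2$ edges of $S$ join $K$ to $X\setminus Z$. So if $K$ is heavy, at
least half of the edges of $S$ between $K$ and $X$ have an end in $Z$. In total,
at most $\beta|Z|\leq a\beta\nu$ edges of $S$ have an end in $Z$. As the zones on
one level are disjoint, for each $1\leq i\leq d$ we obtain that
\begin{equation}\label{eq:heavy}
\text{at most $\lambda\nu$ edges of $S$ join $X$ to the heavy zones on level $i$.}
\end{equation}
In particular, each level has at most $\lambda\nu/p$ heavy zones.

A \emph{piece} is the vertex set of a component of $S-X$. Every piece is joined
to $X$ by an edge of $S$. We say that a piece is \emph{cut on level $i$} if it is
contained in a heavy zone $K$ on level $i$ and meets $Q_K$. The zones on later
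levels avoid $Q_K$, so a piece is cut on at most one level. A piece that is cut
on some level lies in a heavy zone on level $1$, because a zone other than $K_0$
that contains a heavy zone is itself heavy. By~\eqref{eq:heavy} there are at
most $\lambda\nu$ such pieces. We can therefore choose a level $1\leq j\leq d$ on
which at most $\lambda\nu/d$ pieces are cut.

Let $S'$ be obtained from $S$ by removing every component that contains
\begin{itemize}
\item a piece that is cut on level $j$, or
\item a vertex of $\partial K$ for some heavy zone $K$ on level $j$.
\end{itemize}
The number of components removed is at most
\[
\frac{\lambda\nu}{d}+r\cdot\frac{\lambda\nu}{p}\leq\eps\nu.
\]
We move $S'$ into $G^*$ by changing it inside each zone $K$ on level $j$. The
words heavy and light still refer to $S$.

Suppose first that $K$ is light. Then at most $p+\beta r$ edges of $S'$ leave
$K$. By Lemma~\ref{lem:projection}(i), the pattern $\pi(S',K)$ has at most
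$\gamma(p+\beta r)$ vertices. Its roots lie in $X\cup\partial K$ and it has a
realization in $K$, so a realization was stored in Step~4. We use this
realization in place of the part of $S'$ in $K$.

Suppose next that $K$ is heavy. As $S'$ avoids $\partial K$, the set
$V(S')\cap K$ is a union of pieces $P_1,\dots,P_n$. Each is joined to $X$ by an
edge of $S'$, so $n\leq\beta|X|$. By~\eqref{eq:small}, each $\pi(S',P_i)$ is a
small pattern with roots in $X$. The piece $P_i$ is the interior of a
realization of this pattern in $K$. Since $P_i$ is not cut on level $j$, it
avoids $Q_K\supseteq T_K$. By Step~1, the pattern $\pi(S',P_i)$ must then be rich
in $K$, so we have stored $M\geq(w+1)n$ realizations of it with disjoint
interiors. By Lemma~\ref{lem:tree}(ii), we can choose one stored realization for
each $i$ so that the chosen interiors are disjoint. We use these in place of
$P_1,\dots,P_n$.

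We make all these replacements at once. The replaced sets are disjoint, no edge
of $S'$ joins two of them, and together they contain all vertices of $S'$ in the
zones on level $j$. The new interiors are disjoint and lie in these zones. So
Lemma~\ref{lem:projection}(ii) gives a packing $S''\subseteq G$ of size at least
$(1-\eps)\nu$.

Consider an edge of $S''$ between $X$ and a vertex $v\notin X$. If $v$ lies in a
zone on level $j$, then the edge belongs to a stored realization. Otherwise $v$
is a vertex of $S$, and Claim~\ref{claim:tidy} shows that $v\in Q_K$ for a zone
$K$ on an earlier level. In both cases the edge was kept. Hence
$S''\subseteq G^*$, and together with Claim~\ref{claim:size} this proves
Lemma~\ref{lem:thin}.

Only Claim~\ref{claim:linear} is left.

\begin{proof}[Proof of Claim~\ref{claim:linear}]
Let $A_1,\dots,A_q$ be a maximal family of disjoint rich subsets of $X$, and let
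$Z$ be their union. For each $i$, Step~1 found $M$ disjoint connected subsets of
$K_0$ that each contain a neighbour of every vertex of $A_i$. Take $a$ copies of
this family for every $i$. This gives $aq\leq|X|$ families, and
$M\geq(w+1)|X|$. By Lemma~\ref{lem:tree}(ii), we can choose $a$ of these sets for
each $i$ so that all $aq$ chosen sets are disjoint.

The set $A_i$ and its $a$ chosen sets induce a graph with a $K_{a,a}$-minor.
This graph has tree-width at least $a$, and so it contains a member of $\cC$.
The $q$ members obtained in this way are disjoint. Thus $q\leq\nu$ and
$|Z|\leq a\nu$.

Now let $K\neq K_0$ be a zone, and suppose that $A$ is a set of $a$ neighbours of
$K$ in $X\setminus Z$. Then $K$ is a connected subset of $K_0$ that contains a
neighbour of every vertex of $A$ and avoids $T_{K_0}$. By Step~1, the set $A$ is
rich. It is disjoint from $A_1,\dots,A_q$, which contradicts the maximality of
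this family.
\end{proof}

\section{Conclusions}

We have shown that packing the models of a connected planar graph can be reduced
to an instance of polynomial size with an arbitrarily small relative loss, and
that for $2$-connected graphs some loss is necessary unless
$\mathrm{NP}\subseteq\mathrm{coNP}/\mathrm{poly}$. Three related questions are
not answered by our proof.

\begin{itemize}
\item \textbf{The exponent:} Our exponent grows linearly in $1/\eps$, both
through the depth of the tree of zones and through the patterns stored for the
light zones. Does every connected planar graph $H$ admit a
$(1+\eps)$-approximate kernel of size $f(\eps)k^{c}$, where $c$ depends only on
$H$?

\item \textbf{Holes:} Lokshtanov, Panolan, Ramanujan and Saurabh~\cite{lprs}
asked for a scheme of this kind for packing induced cycles of length at least
four. Kim and Kwon~\cite{kk} proved that a graph without $k$ disjoint such
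cycles can be made chordal by deleting $\OO(k^2\log k)$ vertices, which provides
a substitute for our set $X$. However, the separators of a chordal graph are
cliques of unbounded size, whereas we rely on the bound $|\partial K|\leq r$ for
light and heavy zones alike.

\item \textbf{Other minors:} We used the connectivity of $H$ to ensure that
every piece is attached to $X$, and its planarity to ensure that $G-X$ has
bounded tree-width. We expect that the first assumption can be removed. For
non-planar $H$, we do not know whether there is an approximate kernel of
polynomial size with any constant ratio.
\end{itemize}

\end{document}
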